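# Optimal synthetic gauge fields on frequency-modulated superconducting circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frequency modulation can thread magnetic flux through an array of transmons with fixed coupling $g$, but it weakens the hopping, to about $0.34g$ in the standard scheme. We determine the largest hopping $t_*$ with which any modulation, of any waveform and frequency, can reproduce the long-time evolution of one excitation in a periodic gauge field. A hopping is attainable, up to an arbitrarily small margin, exactly when the group velocities of the target are majorized by those of the undriven array. On the two-leg ladder $t_*\ge g$ for every periodic flux pattern. For uniform flux $t_*=2g/v_{\max}$, where $v_{\max}$ is the largest group velocity at unit hopping. This exceeds the bare coupling at every nonzero flux and equals $(1+\sqrt5)g/2$ at flux $\pi$, where high-frequency schemes cannot pass $g/\sqrt2$. The criterion also holds on the square lattice, with the error averaged over initial sites. Finally, we give a single-tone drive that yields $0.58g$ on the ladder for any flux pattern and any filling.

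## I. Introduction

Arrays of capacitively coupled transmons realize lattice hopping models with site-resolved control and readout, including a 24-qubit two-leg ladder [1]. Their excitations are neutral, so a magnetic field has to be synthesized. One can use tunable couplers for this [2,3], or keep the couplings fixed and modulate only the qubit frequencies.

Guan, Feng, Xue, Chen and Jia [4] showed that one sinusoid per qubit sets the flux in each plaquette of the ladder independently. Their uniform hopping is $gJ_0(\alpha)J_1(\alpha)\le0.339g$. Rosen *et al.* [5] realized a programmable field on a $4\times4$ array at about $0.34g$. Nixon, Ünal and Schneider [6] studied local driving in optical lattices, and Kum *et al.* [7] minimized the run time of pulsed on-site control by linear programming. The effective Hamiltonians of Refs. [4–7] are time averages of the bare hopping, so their amplitudes never exceed $g$. Since the hopping decides how much evolution fits within the coherence time, one would like to know how much of this loss is unavoidable.

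In this paper we solve the problem for long evolutions of one excitation, the sector treated analytically in Ref. [4] and measured in Refs. [3,5]. On the ladder no loss is necessary, and a uniform flux even allows a gain. The optimum is fixed by a majorization condition. Majorization of coupling spectra is known to constrain Hamiltonian simulation with local control [8], and light cones are known to limit state transfer [9]. Here the relevant quantity is the whole distribution of group velocities, and we show that its constraint can be saturated for all initial states at once.

Section II defines the problem and states the results. Sections III and IV prove the speed limit and construct a drive that reaches it. Section V solves the uniform ladder, and Sec. VI treats the square lattice. Section VII discusses experiments, and Sec. VIII concludes.

## II. Synthetic gauge field

Consider an infinite two-leg ladder or square lattice. One excitation evolves under

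$$H(\tau)=H_0+\sum_x\omega_x(\tau)|x\rangle\langle x| ,\tag{1}$$

where $H_0$ has hopping $g$ on every bond. The frequencies $\omega_x(\tau)$ are piecewise continuous and bounded, but their size and speed are otherwise unrestricted. This idealization also underlies the high-frequency limit.

The target is $tK$. On the ladder, with legs $A$ and $B$,

$$K=\sum_j\Big(e^{i\varphi_j/2}|A,j\rangle\langle A,j+1|+e^{-i\varphi_j/2}|B,j\rangle\langle B,j+1|+\gamma|A,j\rangle\langle B,j|+\text{H.c.}\Big).\tag{2}$$

The fluxes $\varphi_j$ are periodic with any period, and $\gamma>0$. Reference [4] takes $\gamma=1$. On the square lattice, $K$ is any periodic nearest-neighbor hopping with amplitudes of modulus one, such as the Hofstadter model at rational flux.

We use the operator norm $\|A\|$ and the root-mean-square value over single-site initial states,

$$\|A\|_2^2=\limsup_{N\to\infty}\|A\Pi_N\|_{\rm HS}^2/|\Lambda_N| .$$

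Here $\Pi_N$ projects onto a centered box $\Lambda_N$ of length $N$. For periodic operators $\|A\|_2^2=\operatorname{tr}A^\dagger A$, where $\operatorname{tr}$ is the trace per site.

Let $\mathcal R(T)$ be the operator-norm closure of the propagators of Eq. (1) of duration $T$. We call $t$ *attainable* if

$$\operatorname{dist}\big(e^{-itTK},\mathcal R(T)\big)\to0\qquad(T\to\infty).\tag{3}$$

The distance is measured by $\|\cdot\|$ on the ladder and by $\|\cdot\|_2$ on the square lattice. Let $t_*$ be the supremum of attainable $t$.

Every high-frequency scheme is included, by raising the drive frequency with $T$. Such a scheme has hoppings $g\langle z_x\bar z_y\rangle$, time averages with $|z_x|=1$. At flux $\pi$ and $\gamma=1$, summing around one plaquette gives

$$4t=g\,\big\langle\operatorname{Re}[\bar z_1(z_2+z_4)+\bar z_3(z_2-z_4)]\big\rangle\le2\sqrt2\,g ,$$

so these schemes have $t\le g/\sqrt2$.

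Let $X$ be the position operator, which is the rung number on the ladder and has two components on the square lattice. The bare velocity is $V_0=i[H_0,X]$. Its components commute and are distributed as independent copies of $2g\sin k$, with $k$ uniform. The group velocity of $K$ is $v=\sum_n\nabla E_n(k)P_n(k)$, where $E_n$ and $P_n$ are the band energies and projectors.

**Theorem 1.** *The optimum $t_*$ is the supremum of the $t$ for which*

$$\operatorname{tr}f(tv)\le\operatorname{tr}f(V_0)\quad\text{for all convex } f.\tag{4}$$

On the ladder, let $q(\nu)$, $0\le\nu\le1$, list the values of $v$ in decreasing order. For $V_0$ this function is $q_0(\nu)=2g\cos\pi\nu$. Both have mean zero, so the Hardy–Littlewood–Pólya theorem [10] turns Eq. (4) into

$$t_*=\inf_{0<\nu<1}\frac{(2g/\pi)\sin\pi\nu}{\int_0^\nu q(\nu')\,d\nu'} .\tag{5}$$

**Theorem 2.** *(a) Every periodic flux pattern on the ladder has $t_*\ge g$.*

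*(b) For uniform flux $0<\varphi\le\pi$ on the ladder, with $c=\cos(\varphi/2)$ and $s=\sin(\varphi/2)$,*

$$t_*=\frac{2g}{v_{\max}}>g,\qquad v_{\max}=\max_{0\le k\le\pi/2}\left[2c\sin k+\frac{4s^2\sin k\cos k}{\sqrt{\gamma^2+4s^2\sin^2k}}\right].\tag{6}$$

*In particular, $t_*=g(\gamma+\sqrt{\gamma^2+4})/2$ at $\varphi=\pi$.*

*(c) The square lattice at flux $\pi$ has $t_*=g$.*

The proofs use the displacement of a unitary,

$$\Delta(U)=U^\dagger XU-X,\qquad |U|=\|\Delta(U)\|=\|[X,U]\| .$$

It satisfies

$$\Delta(UU')=\Delta(U')+U'^\dagger\Delta(U)U',\qquad |UU'^\dagger|=\|\Delta(U)-\Delta(U')\| .\tag{7}$$

The drive commutes with $X$, so every propagator of Eq. (1) obeys

$$\Delta(U(T))=\int_0^TU(\tau)^\dagger V_0U(\tau)\,d\tau .\tag{8}$$

Without a drive this equals $TV_0$, because $[H_0,V_0]=0$.

For the target, $\Delta(e^{-i\tau K})/\tau$ is the time average of $i[K,X]$. Averaging removes the interband elements at each $k$, so it tends to $v$ in $\|\cdot\|_2$ by dominated convergence.

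On the ladder more is true. By Rellich's theorem [11], $E_n$ and $P_n$ can be chosen analytic and periodic in real $k$, possibly with an enlarged period. Since $X=i\partial_k$ up to a bounded term,

$$\Delta(e^{-i\tau K})=\tau v+O(1)\quad\text{in operator norm.}\tag{9}$$

Moreover, the range of each $E_n'$ is an interval containing zero. The values of $v$ therefore fill an interval, and $q$ is continuous.

## III. Speed limit

We first show that Eq. (4) is necessary in both geometries, even under the weaker norm $\|\cdot\|_2$. Let $U$ be a propagator of duration $T\ge1/g$, and put $U'=e^{-itTK}$ and $A=U-U'$. Suppose that $\|A\|_2\le\epsilon\le1$. Constants $C$ do not depend on $T$ or on the drive.

For one component of $X$, let $A_\lambda=e^{i\lambda X}Ae^{-i\lambda X}$. Then $\|A_\lambda\|_2=\|A\|_2$. The conjugation multiplies the hoppings by $e^{\pm i\lambda}$ and leaves the drive unchanged, so Duhamel's formula gives $\|\partial_\lambda^2A_\lambda\|\le CT^2$. Taylor's formula with $\lambda=\sqrt\epsilon/T$ yields

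$$\|[X,A]\|_2\le2\epsilon/\lambda+C\lambda T^2\le C\sqrt\epsilon\,T .$$

Now $\Delta(U)-\Delta(U')=U^\dagger[X,A]+A^\dagger[X,U']$. The Cauchy–Schwarz inequality therefore bounds the trace norm:

$$\limsup_{N\to\infty}|\Lambda_N|^{-1}\big\|\Pi_N[\Delta(U)-\Delta(U')]\Pi_N\big\|_1\le C\sqrt\epsilon\,T .\tag{10}$$

It suffices to consider $f(y)=\max_i(\alpha_i\cdot y+\beta_i)$ with finitely many terms. Let $Q_i$ be the spectral projector of $tv$ onto the region where the $i$th term is largest, with ties broken in a fixed order. The operators $F_i=\Pi_NQ_i\Pi_N$ are positive and sum to $\Pi_N$. Since $\alpha_i\cdot V_0+\beta_i\le f(V_0)$, Eq. (8) gives

$$\sum_i\operatorname{Tr}F_i\Big[\alpha_i\cdot\frac{\Delta(U)}T+\beta_i\Big]\le\frac1T\int_0^T\operatorname{Tr}\big[U(\tau)\Pi_NU(\tau)^\dagger f(V_0)\big]\,d\tau .\tag{11}$$

Divide by $|\Lambda_N|$ and let $N\to\infty$. The right side tends to $\operatorname{tr}f(V_0)$, because

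$$\|U(\tau)\Pi_NU(\tau)^\dagger-\Pi_N\|_1\le\tau\|[H_0,\Pi_N]\|_1=o(|\Lambda_N|).$$

On the left, Eq. (10) lets us replace $U$ by $U'$ at a cost $C\sqrt\epsilon$. The remaining operators are periodic, and the limit is $\sum_i\operatorname{tr}Q_i[\alpha_i\cdot\Delta(U')/T+\beta_i]$. As $T\to\infty$ this tends to $\operatorname{tr}f(tv)$. For attainable $t$ we may let $\epsilon\to0$, which proves Eq. (4).

## IV. Optimal driving

The construction rests on one observation: two unitaries whose displacements differ by much less than $T$ can be converted into each other in a time much shorter than $T$. It therefore suffices to move each mode by the right distance, and the undriven array can do this.

### A. Local gates

**Lemma 1.** *Partition either lattice into paths of at most $n$ sites. A unitary acting separately on these paths lies in $\mathcal R(T)$ for every $T>\pi n/2g$.*

*Proof.* Short strong pulses give any diagonal unitary in arbitrarily short time. Choose a set of disjoint bonds and contract each to a point. The resulting graph has degree at most six, so it can be properly colored with $l=0,\dots,6$. Let $D$ multiply the sites of color $l$ by $e^{2\pi il/7}$. Then $\frac17\sum_{m=0}^6D^mH_0D^{-m}$ contains exactly the chosen bonds, at full strength.

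The Trotter formula realizes this Hamiltonian in operator norm. The empty set of bonds lets the array idle.

Up to diagonal phases, a two-site unitary is $e^{-i\vartheta\sigma_x}$ with $0\le\vartheta\le\pi/2$. We round the angles to a fine grid and release each bond after time $\vartheta/g$. A layer of disjoint gates then takes time $\pi/2g$. Any unitary on a path of $n$ modes is a product of $n$ such layers and diagonal phases [12]. ∎

For the rest of this section we work on the ladder. The *index* of $U$ is the Fredholm index of its compression to the rungs $j\ge0$. It is additive and stable under small perturbations in norm. It vanishes for unitaries that are block diagonal in finite blocks and for evolutions under $H_0$ or $K$. For a periodic unitary it is, up to sign, the winding number of the Bloch determinant.

Strictly local unitaries of index zero are two-layer circuits [13]. The next lemma is a quantitative approximate version; related many-body results appear in Ref. [14].

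**Lemma 2.** *If $|U|<\infty$ and $U$ has index zero, then, with an absolute constant $C$,*

$$\operatorname{dist}(U,\mathcal R(T))\le C\,\frac{1+|U|}{gT}.\tag{12}$$

*Proof.* Average $e^{i\lambda X}Ue^{-i\lambda X}$ with the probability density proportional to $[\sin(\ell\lambda/4)/\lambda]^4$. The result is a contraction $B$ with no matrix elements at distance $\ge\ell$, and

$$\|B-U\|\le\eta:=C|U|/\ell .$$

This also shows that the index of $U$ is defined. We may assume that $\eta$ is small, since otherwise the final bound is trivial.

Let $I_m$ be the space of the rungs $[2m\ell,(2m+2)\ell)$, and $O_m$ that of the rungs $[(2m-1)\ell,(2m+1)\ell)$. On $I_m$, the operator $B$ has two parts, $L_m:I_m\to O_m$ and $R_m:I_m\to O_{m+1}$. The blocks of $B^\dagger B$ and $BB^\dagger$ give, uniformly in $m$,

$$L_m^\dagger L_m+R_m^\dagger R_m=1+O(\eta),\qquad L_mR_m^\dagger=O(\eta),\qquad L_{m+1}^\dagger R_m=O(\eta).$$

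Hence $L_m-L_mL_m^\dagger L_m=O(\eta)$, and each singular value of $L_m$ is within $O(\eta)$ of $0$ or $1$. Rounding them gives a partial isometry $\hat L_m$, with initial projector $e_m$ and final projector $f_m$. The same relations give $R_me_m=O(\eta)$ and $f_{m+1}R_m=O(\eta)$.

Thus $B$ is within $O(\eta)$ of the direct sum of the maps $\hat L_m$ and $(1-f_{m+1})R_m(1-e_m)$. This direct sum is invertible. Its polar part is a unitary $U'$ with $\|U'-U\|=O(\eta)$ that maps

$$e_mI_m\ \text{onto}\ f_mO_m,\qquad(1-e_m)I_m\ \text{onto}\ (1-f_{m+1})O_{m+1}.$$

Comparing dimensions shows that all $e_m$ and $f_m$ have the same rank. The half ladder $j\ge0$ is mapped onto $f_0O_0\oplus O_1\oplus O_2\oplus\cdots$, so index zero forces this rank to be $2\ell$.

We can therefore choose a unitary $Y$, acting separately on the $I_m$, that maps $e_mI_m$ onto the left half of $I_m$. Then $U'Y^\dagger$ acts separately on the $O_m$. Each block is covered by a path of $4\ell$ sites, so Lemma 1 implements $U'=(U'Y^\dagger)Y$ in any time above $4\pi\ell/g$. Taking $\ell=\lfloor gT/13\rfloor$ proves the claim. ∎

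### B. Velocity channels

Take a supercell of $M$ rungs, with $M$ a multiple of the period of $K$. We call its $2M$ sublattices *channels*.

**Lemma 3.** *There is an $M$-periodic unitary $W$ of index zero, with $|W|<\infty$, such that $\|WvW^\dagger-D\|\le C/M$. Here $D$ is diagonal and $M$-periodic, and its entries $d_a$ are the means of $q$ over $2M$ equal subintervals of $[0,1]$.*

*Proof.* In the supercell, the Bloch matrix of $v$ at momentum $\kappa$ is unitarily equivalent to $\bigoplus_nv(\kappa+2\pi n/M)$. Since $v(k)$ is Lipschitz, its $a$th largest eigenvalue varies by at most $C/M$ over the reduced zone. It is therefore within $C/M$ of $d_a$.

Hermitian matrices with a repeated eigenvalue have codimension three. A smooth periodic perturbation of norm below $1/M$ thus makes the spectrum simple for all $\kappa$. Complex line bundles over a circle are trivial, so the eigenvectors can be chosen smooth and periodic. They define $W$. Multiplying one of them by a power of $e^{iM\kappa}$ removes the winding of the determinant. ∎

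Applied to $H_0$, the lemma gives $W_0$ and $D_0$ with $\|W_0V_0W_0^\dagger-D_0\|\le C/M$.

Let $D'$ be any diagonal $M$-periodic operator whose entries $d_a'$ sum to zero. Choose integers $n_a$ with $|n_a-\tau d_a'/M|\le1$ and $\sum_an_a=0$. Let $S(D',\tau)$ translate channel $a$ by $n_a$ supercells. This shift has index zero and commutes with all diagonal $M$-periodic operators. Its displacement is $\tau D'+O(M)$.

### C. The pulse sequence

Assume Eq. (4), and fix $\theta>0$. Divide $[0,1]$ into $n$ equal intervals. By Eq. (5), the vector of the means of $tq$ over these intervals is majorized by the corresponding vector for $q_0$. It is therefore a convex combination of permutations of that vector [10]. Call the weights $p_1,\dots,p_m$. They do not depend on $M$.

Take $M$ also to be a multiple of $n$, and divide the channels into $n$ consecutive groups. Permuting the groups within each supercell turns $W_0$ and $D_0$ into $W_r$ and $D_r$, with

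$$\|W_rV_0W_r^\dagger-D_r\|\le\frac CM,\qquad\Big\|tD-\sum_rp_rD_r\Big\|\le\delta_n .\tag{13}$$

Here $\delta_n\to0$ as $n\to\infty$, because $q$ and $q_0$ are continuous. Define

$$U_r=W_re^{-ip_rTH_0}W_r^\dagger,\qquad S_r=S(D_r,p_rT),$$

$$Z_r=S_rU_r^\dagger,\qquad Z=e^{-itTK}\big(W^\dagger S_m\cdots S_1W\big)^\dagger .$$

These definitions give the exact identity

$$e^{-itTK}=Z\,W^\dagger\,(Z_mU_m)\cdots(Z_1U_1)\,W .\tag{14}$$

By Eq. (7), conjugating a unitary by $W$ or $W_r$ conjugates its displacement, up to a term bounded independently of $T$. The displacements of the shifts add. Equations (7), (9) and (13) therefore give

$$|Z_r|\le CT/M+O(1),\qquad|Z|\le(\delta_n+C/M)\,T+O(1),\tag{15}$$

where $O(1)$ refers to $T\to\infty$ at fixed $n$ and $M$. All factors have index zero.

The undriven evolutions in Eq. (14) take total time $T$. We allot time $\theta T$ to $Z$, and share another $\theta T$ equally among the remaining $3m+2$ factors $W$, $W^\dagger$, $W_r$, $W_r^\dagger$ and $Z_r$. Lemma 2 then gives

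$$\limsup_{T\to\infty}\operatorname{dist}\big(e^{-itTK},\mathcal R((1+2\theta)T)\big)\le\frac C{g\theta}\Big(\delta_n+\frac{m^2}M\Big).\tag{16}$$

The left side does not depend on $M$ or $n$. Letting $M\to\infty$ and then $n\to\infty$ shows that it vanishes. Hence $t/(1+2\theta)$ is attainable for every $\theta>0$, which proves Theorem 1 on the ladder. The drive is off for all but an arbitrarily small fraction of the time.

Theorem 2(a) follows. The operator $V=i[K,X]$ contains only the leg hoppings, whose phases can be gauged away on each leg separately. Thus $\operatorname{tr}f(gV)=\operatorname{tr}f(V_0)$. By Eq. (9), $v$ is a norm limit of averages of unitary conjugates of $V$. Since $\operatorname{tr}f(\cdot)$ is convex and unitarily invariant, Eq. (4) holds at $t=g$.

## V. Uniform flux

For uniform flux the bands are $2c\cos k\pm r(k)$, with $r(k)=\sqrt{\gamma^2+4s^2\sin^2k}$ [4]. Put $G(k)=-2c\cos k+r(k)$. In both bands the velocity is distributed as the odd function

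$$G'(k)=2c\sin k+\frac{4s^2\sin k\cos k}{r(k)} .$$

Equation (4) requires $tv_{\max}\le2g$. We now show that this light-cone condition is also sufficient.

Let $\mu$ be the distribution of $G'(k)$, and $\mu_0$ that of $v_{\max}\sin k$. We must prove that

$$\Psi(w)=\int(y-w)_+\,d(\mu-\mu_0)(y)\le0\quad\text{for all } w.$$

Both measures are symmetric, so $\Psi$ is even. It vanishes for $|w|\ge v_{\max}$.

**One arc.** For $0\le h\le\pi/2$,

$$G(k+h)-G(k-h)=2\sin h\left[2c\sin k+\frac{8s^2\sin k\cos k\cos h}{r(k+h)+r(k-h)}\right].$$

Since $r(k)$ is the length of the vector $(\gamma,2s\sin k)$, the triangle inequality gives

$$r(k+h)+r(k-h)\ge2\sqrt{\gamma^2+4s^2\sin^2k\cos^2h}\ge2r(k)\cos h .$$

Hence $|G(k+h)-G(k-h)|\le2v_{\max}\sin h$.

Suppose that $w>0$ and that $\{G'>w\}$ is a single arc, of length $2h$. Oddness of $G'$ gives $h\le\pi/2$, and so

$$\int_{-\pi}^{\pi}(G'-w)_+\,dk\le2v_{\max}\sin h-2hw\le\int_{-\pi}^{\pi}(v_{\max}\cos k-w)_+\,dk .$$

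Thus $\Psi(w)\le0$ for such $w$.

**Counting arcs.** With $\sigma=\sin k$, define

$$\mathcal P_z(\sigma)=r(k)^2[z-G'(k)][z-G'(\pi-k)]=(z-2c\sigma)^2(\gamma^2+4s^2\sigma^2)-16s^4\sigma^2(1-\sigma^2).\tag{17}$$

This quartic has leading coefficient $16s^2$, independent of $z$. For $z=w>0$, Vieta's formulas give

$$\Big(\sum_i\sigma_i\Big)\Big(\sum_i\sigma_i^{-1}\Big)=4c^2$$

for its roots. Four positive roots would make this product at least 16. The number of positive roots is even, since $\mathcal P_w(0)>0$, so it is at most two.

Distinct solutions of $G'(k)=w$ have distinct sines, because $G'(k)\ne G'(\pi-k)$ unless $\sin k\cos k=0$. There are thus at most two solutions in $(0,\pi)$, and $\{G'>w\}$ has at most one arc there.

Let $w_2=\max_{[-\pi,0]}G'\ge0$. For $w>w_2$ there is no other arc. By continuity, $\Psi(w)\le0$ for all $|w|\ge w_2$, and if $w_2=0$ we are done.

For $0<w<w_2$, the equation $G'=w$ has two solutions in $(0,\pi)$ and two in $(-\pi,0)$. All four roots of $\mathcal P_w$ then lie in $[-1,1]$. By symmetry and continuity, this holds throughout $[-w_2,w_2]$.

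**Two arcs.** Let $\Gamma(\sigma)=\log|\sigma+\sqrt{\sigma^2-1}|\ge0$ be the Green function of $[-1,1]$. It vanishes on that interval, and the mean of $\log|\sigma-\sin k|$ over $k$ is $\Gamma(\sigma)-\log2$. Equation (17) therefore gives

$$\int\log|z-y|\,d(\mu-\mu_0)(y)=\text{const}+\Phi(z),\qquad\Phi(z)=\frac12\sum_{i=1}^4\Gamma(\sigma_i(z))-\Gamma(z/v_{\max}).$$

The function $\Phi$ is continuous, and it is bounded and harmonic off $[-v_{\max},v_{\max}]$. It is nonnegative on that interval, and hence everywhere by the minimum principle. It vanishes on $[-w_2,w_2]$.

The derivative of a logarithmic potential in the imaginary direction is $\pi$ times a Poisson integral. Hence $[\Phi(w+iy)-\Phi(w)]/y$ converges weakly to $\pi(\mu-\mu_0)$ as $y\downarrow0$. It follows that $\mu\ge\mu_0$ on $(-w_2,w_2)$. This is de la Vallée Poussin's comparison argument [15].

Since $\Psi''=\mu-\mu_0$, the function $\Psi$ is convex on $[-w_2,w_2]$. It is nonpositive at both ends, and therefore throughout. This proves $t_*=2g/v_{\max}$.

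Finally, write $G'=2(c\sin k+sb\cos k)$ with $b=2s\sin k/r$. Since $|b|<1$, we have $v_{\max}<2$. At $\varphi=\pi$,

$$G'^2=2\gamma^2+4-r^2-\frac{\gamma^2(\gamma^2+4)}{r^2},$$

which gives $v_{\max}=\sqrt{\gamma^2+4}-\gamma$. This completes Theorem 2(b).

For $\gamma=1$ and flux $\pi$, the optimum is $1.618g$. It is about 4.8 times the value of Ref. [4] and 2.3 times the high-frequency ceiling.

## VI. Square lattice

The identity (14) applies again, now with $M\times M$ supercells and $M^2$ channels. All operators are periodic, so errors in $\|\cdot\|_2$ add under products of unitaries. Write $|U|_2$ for the sum of $\|[X_i,U]\|_2$ over both components. Three ingredients have to be replaced.

**Corrections.** Let $U$ be $M$-periodic with a smooth Bloch matrix $U(\kappa)$. Tile the plane by squares of side $L$, a multiple of $M$. Within each tile define the unitary

$$U^\vartheta_{xy}=\sum_{n\in\mathbb Z^2}e^{i\vartheta\cdot n}U_{x+Ln,\,y}.$$

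Averaged over $\vartheta$, the error $\|(U^\vartheta-U)|y\rangle\|^2$ is twice the weight of $U|y\rangle$ outside the tile. For a given channel, a displacement $z$ leaves the tile from a fraction at most $(|z_1|+|z_2|+2M)/L$ of the starting points. Hence some $\vartheta$ has

$$\|U^\vartheta-U\|_2^2\le C(|U|_2+M)/L .$$

Moreover, $U^\vartheta=F^\dagger\big(\bigoplus_\kappa U(\kappa)\big)F$, where $F$ is a twisted discrete Fourier transform in the supercell indices. The transform $F$ is a product of one operation along the rows of the tile and one along its columns. The middle factor acts within supercells. Lemma 1 implements $U^\vartheta$ in time $C(L+M^2)/g$, so Eq. (12) is replaced by

$$\operatorname{dist}_2(U,\mathcal R(T))\le C\sqrt{\frac{|U|_2+M^2}{gT}} .\tag{18}$$

No index condition is needed.

**Channels.** Folding divides the Brillouin zone into small squares. Label a channel by a band and a square, and let $d_a$ be the mean of $\nabla E_n$ over that square. A measurable $W(\kappa)$ diagonalizes both components of $v$.

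Averages over shrinking squares converge in $L^2$. Writing $W=e^{iA}$ and smoothing $A$, we obtain a smooth $W$ with $\|WvW^\dagger-D\|_2\le\epsilon_M$, where $\epsilon_M\to0$. The same construction applies to $V_0$, and we let $\epsilon_M$ bound both errors.

**Permutations.** By Strassen's theorem [16], Eq. (4) provides random vectors $Y$ and $Y_0$, distributed as $tv$ and $V_0$, with $\mathbb E[Y_0|Y]=Y$. Fix a supercell size $M_0$. Attach to $Y$ and $Y_0$ their uniformly distributed channel labels $a$ and $b$, drawn independently given $(Y,Y_0)$.

The matrix $\mathbb P(b|a)$ is doubly stochastic, and $\mathbb E[Y_0|a]=td_a$. By Jensen's inequality, this matrix maps the entries of $D_0$ to those of $tD$ with root-mean-square error at most $C\epsilon_{M_0}$. Birkhoff's theorem [10] writes it as a mixture of $m$ permutations.

For $M$ a multiple of $M_0$, every channel splits into the same number of finer ones. We obtain Eq. (13) in $\|\cdot\|_2$, with $\epsilon_M$ in place of $C/M$ and $C\epsilon_{M_0}$ in place of $\delta_n$.

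Now $\Delta(e^{-itTK})=tTv+o(T)$ in $\|\cdot\|_2$. With the same allocation of time, the right side of Eq. (16) becomes

$$C\sqrt{\frac{\epsilon_{M_0}+\epsilon_M}{g\theta}}+Cm\sqrt{\frac{m\,\epsilon_M}{g\theta}} .$$

Letting $M\to\infty$ and then $M_0\to\infty$ completes the proof of Theorem 1.

At flux $\pi$ the bands are $\pm2\sqrt{\cos^2k_1+\cos^2k_2}$, so

$$|v_i|=\frac{2|\sin k_i\cos k_i|}{\sqrt{\cos^2k_1+\cos^2k_2}}\le2|\sin k_i| .$$

Given $|\sin k_1|$ and $|\sin k_2|$, both $gv$ and $V_0$ are uniform on the corners of a centered rectangle. The first rectangle lies inside the second. The average of a convex function over the corners increases with each side length, so Eq. (4) holds at $t=g$. Since $\sup|v_1|=2$, it fails for $t>g$. This proves Theorem 2(c).

## VII. Possible experimental realization

The optimal protocol has three limitations. It concerns one excitation. It reproduces the target at the end of a long period, with large micromotion in between. It is also asymptotic, and we do not claim that present coherence times and control bandwidths suffice to approach $t_*$. On a finite array it applies to initial states farther than a distance of order $gT$ from the open ends.

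A more modest gain is available at any filling and for any flux pattern on the ladder, using one sinusoid per qubit as in Ref. [4]. Let $m_x=0$ or $1$ on the two checkerboard sublattices, and drive

$$\omega_x(\tau)=\bar\omega+m_xu+u\operatorname{Re}(z_xe^{iu\tau}),\qquad u\gg g,\tag{19}$$

with complex amplitudes $z_x$. For hard-core qubits, pass to the rotating frame and average with the Jacobi–Anger expansion. For $m_x=0$ and $m_y=1$, the coefficient of $a_x^\dagger a_y$ is

$$gJ_1(|z_x-z_y|)\,\frac{z_x-z_y}{|z_x-z_y|},$$

with corrections of order $g^2/u$ to the effective Hamiltonian.

Let $\rho\simeq1.841$ maximize $J_1$, take $m_{A0}=0$, and choose

$$z_{Aj}=\zeta_j+\rho/2,\qquad z_{Bj}=\zeta_j-\rho/2,\qquad\zeta_{j+1}-\zeta_j=\pm\rho\,e^{i(-1)^j\varphi_j/2}.\tag{20}$$

Each plaquette is mapped to a rhombus of side $\rho$, so every bond has hopping $gJ_1(\rho)\simeq0.582g$. If the step $\zeta_{j+1}-\zeta_j$ has argument $\chi_j$, the four phase factors around plaquette $j$ multiply to $e^{2i(-1)^j\chi_j}=e^{i\varphi_j}$. This holds for either sign in Eq. (20).

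The free signs keep the drive bounded, by a standard vector-balancing argument [17]. Among three plane vectors of length at most $\rho$, two have a sum or difference of length at most $\rho$. Merge such a pair whenever a third vector arrives, and afterwards flip merged vectors only together. With $\zeta_0=0$, every $\zeta_j$ is then a signed sum of at most two vectors of length at most $\rho$. Thus $|z_x|\le5\rho/2$ for a ladder of any length.

This scheme raises the hopping of Ref. [4] by a factor of about 1.7, at the price of a larger modulation depth. It is optimal among high-frequency drives with one common tone and detunings that are multiples of $u$. Indeed, a flux other than $0$ or $\pi$ requires a bond with amplitude $gJ_n$, $n\ne0$, and the largest such value is $gJ_1(\rho)$.

## VIII. Conclusions

We have found the exact asymptotic speed with which frequency modulation can simulate one excitation in a periodic gauge field. The only obstruction is the distribution of group velocities. On the ladder a periodic flux never costs hopping, and a uniform flux allows the hopping to exceed the bare coupling until the two light cones coincide. The square lattice at flux $\pi$ can be simulated at the full bare coupling.

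Whether the high-frequency ceiling can also be passed at a finite density of interacting excitations remains open, as does the optimum for aperiodic flux patterns.
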